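\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}

\title{Localization and Scaling Limits for Bridges of Random Walks in a Random Environment}
\author{Claude}
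\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple random walk conditioned to return to the origin at time $2n$ scales to a Brownian bridge. We determine what replaces this limit for a random walk in a nestling i.i.d.\ environment on $\Z^d$ satisfying Sznitman's condition (T). In every dimension the quenched bridge localizes: it travels to one site $Z_n$ selected by the environment, stays within distance $(\ln n)^6$ of it for all but $o(n)$ steps, and returns.

For $d=1$ and a non-lattice environment, $n^{-\k/(\k+1)}Z_n$ converges to an explicit law. For $d\geq2$ the maximal displacement is $n^{1-o(1)}$, and for $d\geq 3$ it is $n\exp\{-(\ln n)^{1/d+o(1)}\}$. If $d\geq3$ and the environment has a sufficiently smooth density, then along a set of $n$ of logarithmic density one the rescaled site $Z_n$ has limiting density proportional to $e^{-\|x\|}$, where $\|x\|$ is the cost of a round trip to $x$, and $\ln P_\w(X_{2n}=0)$ has Gumbel fluctuations.
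\end{abstract}

\section{Introduction.}

A nearest-neighbor walk on $\Z^d$ with i.i.d.\ steps loses its drift when it is conditioned to be back at the origin at time $2n$. The exponential change of measure that removes the drift is constant on closed paths of a given length, so the conditioned path, divided by $\sqrt n$, converges to a Brownian bridge.

Benjamini asked how this picture changes in a random environment. Gantert and Peterson \cite{GP} treated transient walks on $\Z$, and showed that in the nestling case the maximal displacement of the bridge is $n^{\k/(\k+1)+o(1)}$. This leaves two questions. What is the limiting object? And what happens in higher dimensions?

An environment $\w=(\w_x)_{x\in\Z^d}$ assigns to each site a probability vector $\w_x$ on the $2d$ unit vectors. We write $P$ for the law of $\w$ and $\mu$ for the law of $\w_0$. Under the \emph{quenched} law $P_\w^x$, the random walk in random environment (RWRE) $(X_k)$ is the Markov chain started at $x$ that steps from $y$ to $y+e$ with probability $\w_y(e)$. We put $P_\w=P_\w^0$ and call $\P=E_P[P_\w(\cdot)]$ the \emph{averaged} law. The \emph{bridge} is the law $P_\w(\,\cdot\,|X_{2n}=0)$. Three assumptions are always in force.

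\begin{asm}\label{UE}
The $\w_x$ are i.i.d., and there is $c_0>0$ such that a.s.\ $\w_0(e)\geq c_0$ for all $e$.
\end{asm}

\begin{asm}[Condition (T)]\label{T}
There is a direction $\ell$ with $X_k\cdot\ell\to\infty$, $\P$-a.s., whose first regeneration time $\tau_1$ satisfies $\E\exp\{c\max_{k\leq\tau_1}|X_k|\}<\infty$ for some $c>0$.
\end{asm}

\begin{asm}[Nestling]\label{Nest}
The origin is interior to the convex hull of the support of the drift $\sum_e\w_0(e)e$.
\end{asm}

Here $\tau_1$ is the first time at which $X_k\cdot\ell$ reaches a new maximum that it never again falls below. Assumption \ref{T} is Sznitman's ballisticity condition \cite{Sz01}. When $d=1$ it is equivalent to transience, so that our setting is then the nestling case of \cite{GP}.

We now describe the results. For every $d\geq1$ there is a site $Z_n(\w)$ near which the bridge sits during the whole time interval $[\delta n,(2-\delta)n]$, and in a suitable norm the maximal displacement is $(1+o(1))\|Z_n\|$ (Theorem \ref{localization}). The Brownian bridge is thus replaced by a \emph{constant} path, whose value is random only through the environment. For $d=1$ we find the limit law of this value and of $\ln P_\w(X_{2n}=0)$ (Theorem \ref{dimone}). For $d\geq2$ the exponent $\k/(\k+1)$ is replaced by $1$, whatever the law of the environment, and for $d\geq3$ the maximal displacement is
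\[
 n\exp\{-(\ln n)^{1/d+o(1)}\}
\]
(Theorem \ref{order}). Finally, for $d\geq3$ there are deterministic scales $a_n$ for which the law of $Z_n/a_n$ converges to a multiple of $e^{-\|x\|}dx$ (Theorem \ref{limitlaw}). This last result requires a smooth law $\mu$ and excludes a set of $n$ of logarithmic density zero. We do not obtain a limit law when $d=2$.

In higher dimensions, the exponential cost of returning to the origin and strategies that achieve it are discussed in \cite{Ze,DRSZ}, and the probability of a deep trap is estimated in \cite{Sz00,Sz02,Be,Pe}. These works do not describe the conditioned path. The closest localization results concern random potentials. They include Sznitman's pinning effect \cite{Sz98}, the theorem of Ding and Xu \cite{DX} for random obstacles, and the Poisson variational problems of \cite{KLMS,BKS} for the parabolic Anderson model. We borrow from these the balance between an eigenvalue and a travel cost. From \cite{DX} we also take the idea that the random positions of the traps prevent ties between them.

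A limit law for $d\geq3$ requires the probability of a deep trap to be regular up to factors $1+o(1)$, while the estimates just cited determine only its double logarithm. We prove this regularity without computing the probability. We parametrize the environment by a flow, using the change of variables of Sabot \cite{Sa}. Increasing the symmetric part of the flow at the bottom of a trap turns out to act as a time change, and this makes the tail of the trap depth almost log-convex. We then pass from almost log-convexity to a ratio limit, in the spirit of Kesten's argument for self-avoiding walks \cite{Ke63}.

Section \ref{locsection} proves localization. Sections \ref{onesection}, \ref{ordersection} and \ref{lawsection} study $Z_n$ in the three cases above, and Section \ref{opensection} states a conjecture.

We end with some notation. We write $|x|$ for the sup norm, $B(x,r)$ for its lattice balls, and $T_y$ for the hitting time of $y$. For a finite set $D$, let $P_D$ be the transition matrix of the walk killed on leaving $D$, let $p_k^D(x,y)$ be the entries of $P_D^k$, and let $G_D=(I-P_D)^{-1}$. The Green function on $\Z^d$ is $G$. With $\spr$ denoting spectral radius, put
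\[
 \l(D)=-\ln\spr(P_D),\qquad \Theta(D)=\spr(G_D)=(1-e^{-\l(D)})^{-1}.
\]
The positive constants $c,C$ depend only on $\mu$ and may change from line to line. Throughout, $H=H(n)$ is the power of $2$ with $H\leq\ln n<2H$.

\section{Localization in a single trap}\label{locsection}

For $s\geq0$ let $a_s(x,y)=-\ln E_\w^x[e^{-sT_y};T_y<\infty]$. Zerner's shape theorems \cite[Theorems A and B]{Ze} provide deterministic functions $\gamma_s(x)\geq 0$, continuous in $(s,x)$ and convex and positively homogeneous in $x$, such that as $|x|\to\infty$,
\begin{equation}\label{shape}
 a_s(0,x)=\gamma_s(x)+o(|x|),\qquad a_s(x,0)=\gamma_s(-x)+o(|x|),
\end{equation}
both $P$-a.s.\ and in $L^1$. We write $\gamma=\gamma_0$ and $\|x\|=\gamma(x)+\gamma(-x)$.

Let $\pi_r(x)$ be the quenched probability that the walk started at $x$ reaches distance $r$ and later returns to $x$. There are no returns after $\tau_1$, so
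\begin{equation}\label{roundtrip}
 E_P\,\pi_r(0)\leq Ce^{-cr}.
\end{equation}
Since $a_0(0,x)+a_0(x,0)\geq-\ln\pi_{|x|}(0)$, Jensen's inequality shows that $\|\cdot\|$ is a norm.

\begin{thm}\label{localization}
Let $d\geq1$ and let Assumptions \ref{UE}--\ref{Nest} hold. There are sites $Z_n=Z_n(\w)$ with $P(\|Z_n\|\geq(\ln n)^7)\to1$ such that for every $\delta>0$,
\[
 P_\w\Big(\max_{\delta n\leq k\leq(2-\delta)n}|X_k-Z_n|\leq(\ln n)^6,\ \max_{k\leq2n}\|X_k\|\leq(1+\delta)\|Z_n\|\ \Big|\ X_{2n}=0\Big)
\]
tends to $1$ in $P$-probability.
\end{thm}

To define $Z_n$, tile $\Z^d$ by the \emph{cubes} $Q_z=z+[0,H^5)^d$, $z\in H^5\Z^d$, and set
\[
 \bar Y_z=2n\l(Q_z),\qquad Y_z=\min\Big\{\bar Y_z,\ 2n\min_{x\in Q_z}\l(B(x,H^4))\Big\}.
\]
The $\bar Y_z$ are i.i.d. The $Y_z$ also account for traps that straddle two cubes. Let $Z_n$ be the minimizer of $Y_z+\|z\|$, with ties broken lexicographically, and let $\Xi_n$ be the minimum. The proof will also show that
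\begin{equation}\label{return}
 \frac{\ln P_\w(X_{2n}=0)+\Xi_n}{\|Z_n\|}\to0\qquad\text{in $P$-probability.}
\end{equation}

We first collect some standard facts. We have $p_k^D(x,x)\leq e^{-k\l(D)}$ and $G_D(x,y)\leq G_D(y,y)$. Hence
\begin{equation}\label{green}
 \max_xG_D(x,x)\leq\Theta(D)\leq\sum_xG_D(x,x).
\end{equation}
If $D$ is a box with all sides equal to $r\geq2$, then some entry of $P_D^j$ is at least $r^{-d}e^{-j\l(D)}$. Changing the endpoints by ellipticity gives
\begin{equation}\label{stay}
 p_k^D(x,y)\geq e^{-k\l(D)-Cr}\qquad\text{whenever }p_k^D(x,y)>0.
\end{equation}
The strong Markov property gives $(1-\pi_r(x))G(x,x)=G_{B(x,r-1)}(x,x)\leq c_0^{-r}$. So by \eqref{roundtrip},
\begin{equation}\label{polytail}
 P(G(0,0)\geq s)\leq Cs^{-c}.
\end{equation}

Next we recall the naive trap \cite{Sz00}. Let $\cP_x$ be the set of vectors $p$ in the support of $\mu$ with $\sum_ep(e)\,e\cdot x\leq-c|x|_2$. By Assumption \ref{Nest}, $\inf_x\mu(\cP_x)>0$ when $c$ is small. For large $r$,
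\begin{equation}\label{naive}
 \w_x\in\cP_x\text{ for all }x\in B(0,r)\quad\Longrightarrow\quad\l(B(0,r))\leq e^{-cr}.
\end{equation}
Indeed, $e^{c'|x|_2}$ is then superharmonic in $B(0,r)$ outside a fixed ball. So the Green function at $0$ is exponentially large, and \eqref{green} applies.

Our first lemma says that a small reward for spending time does not change the cost of travel, provided it stays below the principal eigenvalue. Put $\l_*=\exp\{-H^{1/(2d)}\}$.

\begin{lem}\label{travel}
Fix $\e>0$. With $P$-probability tending to $1$, the following holds for every union of cubes $D\subset B(0,2n)$, every $\l\leq\min\{\l_*,\l(D)-n^{-d-2}\}$ and all $x,y\in D$:
\[
 \sum_{k\geq0}e^{\l k}p_k^D(x,y)\leq\exp\{-\gamma(y-x)+\e\|y-x\|+CH^3\}.
\]
\end{lem}

\begin{proof}
Divide the cubes into \emph{blocks} of side $H$, and fix a small $\theta>0$. Let $\sigma$ be the first time the walk is at distance $H$ from its starting point. Call a block good if
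\[
 E_\w^v[e^{\l_*\sigma};X_\sigma=v']\leq e^{-\gamma(v'-v)+\theta^2H}\qquad\text{for all $v$ in the block and all $v'$.}
\]
A given block is good with probability tending to $1$. To see this, note that by \eqref{polytail} the relevant mean exit times are at most $H^C$ with high probability. The event $\{\sigma>1/\l_*\}$ then contributes at most $e^{-H^2}$. Its complement contributes at most $e^{1-a_0(v,v')}$. We apply \eqref{shape} at finitely many points $v$ forming a fine net of the block, and use ellipticity for the others.

Goodness has a finite range of dependence. By the Peierls argument, with probability tending to $1$, every sequence of $j\geq H^2$ blocks in $B(0,2n)$ in which consecutive blocks coincide or touch contains at most $\theta^2j$ distinct bad blocks. We work on this event.

Give a path of length $k$ the weight $e^{\l k}$ times its probability. Cut each path in $D$ from $x$ to $y$ into moves, with endpoints $x=x_0,x_1,\dots,x_j=y$. A move that starts in a good block lasts until it has travelled distance $H$. A move that starts in a bad block lasts until one step after the last visit of the path to that block. The final move may be cut short. Thus at most one move starts in each bad block.

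Call a move exceptional if it is the final one or starts in a bad block. The number $b$ of exceptional moves is at most $\theta^2j+H^2$. Exceptional moves with given endpoints have total weight at most $e^{CH}$. In a good block this follows by extending the move in a straight line to distance $H$. In a bad block we drop the last step if necessary and close the move into a loop, using at most $dH$ steps inside the block. The loops at a given site have total weight at most $\sum_ke^{k(\l-\l(D))}\leq2n^{d+2}\leq e^{CH}$.

So the paths with given $x_0,\dots,x_j$ have weight at most
\[
 \exp\Big\{-\sum_i\gamma(x_i-x_{i-1})+\theta^2Hj+CHb\Big\}.
\]
Since $\|\cdot\|$ is a norm, $\gamma$ is the support function of a convex set with an interior point $h$, and so $\gamma(v)\geq h\cdot v+c|v|$. Combining this with subadditivity,
\[
 \sum_i\gamma(x_i-x_{i-1})\geq(1-\theta)\gamma(y-x)+\theta\big(cH(j-b)-C|y-x|\big).
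\]
The total weight is therefore at most
\[
 e^{-\gamma(y-x)+C\theta|y-x|+CH^3}\sum_{j\geq0}\Big[(2H+1)^de^{-(c\theta-C\theta^2)H}\Big]^j,
\]
which proves the lemma for small $\theta$.
\end{proof}

For a union of cubes $D$, put $Y(D)=\min\{2n\l_*,\min_{Q_z\subset D}Y_z\}$.

\begin{cor}\label{kernel}
Fix $\e\in(0,1/4)$. On the event of Lemma \ref{travel}, for large $n$ and all $k\leq2n$,
\[
 p_k^D(x,y)\leq\exp\Big\{-\frac k{2n}Y(D)-\gamma(y-x)+\e\|y-x\|+CH^3\Big\}.
\]
\end{cor}

\begin{proof}
It suffices to show $\l(D)\geq Y(D)/2n-1/n$, since Lemma \ref{travel} then applies with $\l=Y(D)/2n-2/n$. We may assume that $D$ is connected and $\l(D)\leq\l_*$. Let $\phi$ be the positive right eigenvector of $P_D$, and let $m$ be the stationary law of the stochastic matrix
\begin{equation}\label{doob}
 \hat P(x,y)=e^{\l(D)}P_D(x,y)\phi(y)/\phi(x).
\end{equation}
If $o$ maximizes $m$, the mean return time to $o$ under $\hat P$ is at most $|D|$. With $\l=\l(D)-n^{-d-2}$, the first-return loops at $o$ therefore have total weight at least $1-|D|n^{-d-2}$. By Lemma \ref{travel}, those that reach distance $H^4$ have weight at most $e^{-cH^4}$. So if $\l$ is replaced by $\l+1/n$, the first-return loops inside $B(o,H^4)$ have weight at least $1$. This forces $\l(B(o,H^4))\leq\l+1/n$, as required.
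\end{proof}

We next show that the minimizer $Z_n$ wins by a clear margin. Define
\begin{equation}\label{Mdef}
 \cM(y)=H^{-5d}\int_{\R^d}P(\bar Y_0+\|x\|\leq y)\,dx=\mathrm v\,H^{-5d}E_P(y-\bar Y_0)_+^d,
\end{equation}
where $\mathrm v$ is the volume of the unit ball of $\|\cdot\|$. This function is continuous even if $\bar Y_0$ has atoms. For $a>0$ let $y(a)$ solve $\cM(y(a))=a$.

\begin{lem}\label{count}
For all $y$ we have $P(Y_0\leq y)\leq(1+C/H)P(\bar Y_0\leq y)$. For fixed $a,\beta,q>0$ and large $n$,
\begin{equation}\label{apriori}
 y(a)\leq ne^{-cH^{1/d}},\qquad P(\bar Y_0\leq y(a))\leq H^{-q},
\end{equation}
and $\sum_zP(\bar Y_z+\beta\|z\|\leq y)=\beta^{-d}\cM(y)+o(1)$ uniformly in $y\leq y(a)$.
\end{lem}

\begin{proof}
Let $F(s_1,\dots,s_d)$ be the probability that $2n\l(B(x,H^4))\leq y$ for some $x\in\prod_i[0,s_i)$. By stationarity, the increments of $F$ in each variable are nonincreasing. Hence $F/\prod_is_i$ is nonincreasing. Comparing $s_i=H^5$ with $s_i=H^5-2H^4$ gives the first claim.

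By \eqref{naive} with $r$ a small multiple of $H^{1/d}$, we have $P(\bar Y_0\leq2ne^{-cr})\geq n^{-1/2}$. Thus $\cM(3ne^{-cr})\to\infty$, which bounds $y(a)$. The second bound in \eqref{apriori} now follows from $\Theta\geq1/\l$, \eqref{green} and \eqref{polytail}.

The sum in the last claim is the mean number of $z\in H^5\Z^d$ with $\beta\|z\|\leq y-\bar Y_0$. If $y-\bar Y_0\geq H^6$, this number is asymptotic to the corresponding volume divided by $H^{5d}$. The remaining contribution is $o(1)$ by \eqref{apriori}.
\end{proof}

\begin{lem}\label{margin}
For every $\eta>0$ there are $a,\e>0$ such that for large $n$ the following has probability at least $1-\eta$. The site $Z_n$ also minimizes $\bar Y_z+\|z\|$, we have $\Xi_n\leq y(a)$ and $\|Z_n\|\geq(\ln n)^7$, and
\begin{equation}\label{gap}
 Y_z+(1-\e)\|z\|>Y_{Z_n}+(1+\e)\|Z_n\|\qquad\text{for all }z\neq Z_n.
\end{equation}
\end{lem}

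\begin{proof}
Let $a$ be a large integer. Put $y_0=-\infty$ and $y_i=y(i/a^2)$ for $1\leq i\leq a^3$. By Lemma \ref{count} and independence, the following three events have probabilities at most $e^{-a}$, $1/a$ and $Ca^4\e$, up to $o(1)$:
\begin{enumerate}
\item[(i)] all the values $\bar Y_z+\|z\|$ exceed $y(a)$;
\item[(ii)] two of these values lie in the same interval $(y_{i-1},y_i]$;
\item[(iii)] $Y_z+(1-\e)\|z\|\leq y_i<\bar Y_z+(1+\e)\|z\|$ for some $z$ and $i$.
\end{enumerate}
Suppose that none of them occurs. The first interval $(y_{i-1},y_i]$ containing one of the values contains exactly one, say that of $z^*$. Since (iii) fails,
\[
 \bar Y_{z^*}+(1+\e)\|z^*\|\leq y_i<Y_z+(1-\e)\|z\|\qquad\text{for all }z\neq z^*.
\]
So $z^*=Z_n$ and \eqref{gap} holds. The lower bound on $\|Z_n\|$ follows from \eqref{apriori} and a union bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localization}]
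Work on the event of Lemma \ref{margin}. We may assume $\delta\leq\e<1/2$. Put $\theta=\e\delta/20$ and use Corollary \ref{kernel} with accuracy $\theta$. Write $Y=Y_{Z_n}$ and $R=\|Z_n\|$. Powers of $n$ and factors $e^{CH^5}$ are $e^{o(R)}$, and $2n\l_*\geq Y+2R$ by \eqref{apriori}.

For a lower bound, note that $P_\w^x(T_y\leq n/2)\geq e^{-a_s(x,y)}-e^{-sn/2}$. Since $R=o(n)$, taking $s$ small in \eqref{shape} shows that the trips from $0$ to $Z_n$ and back can each be made within $n/2$ steps, at a total cost of at most $(1+\theta/2)R$. The $H^4$-neighborhood $Q^+$ of $Q_{Z_n}$ satisfies $2n\l(Q^+)\leq Y$. Keeping the walk in $Q^+$ between the two trips and using \eqref{stay}, we obtain
\begin{equation}\label{lower}
 P_\w(X_{2n}=0)\geq e^{-Y-(1+\theta)R}.
\end{equation}

For a closed path of length $2n$ from $0$, let $r$ be the largest $\|z\|$ among the cubes $Q_z$ it visits. Let $D_r$ be the union of the cubes with $\|z\|\leq r$ that meet $B(0,n)$. Split the path at a visit to the farthest cube. By Corollary \ref{kernel}, the paths with a given $r$ that stay in a union of cubes $D\subset D_r$ have probability at most
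\[
 \exp\{-Y(D)-(1-2\theta)r+o(R)\}.
\]
By \eqref{gap}, the paths that miss $Q_{Z_n}$ have probability at most $e^{-Y-(1+\e)R+o(R)}$. Those that visit it have $r\geq R$, and for a given $r$ their probability is at most
\[
 \exp\big\{-Y-\min\{(1+\e)R,(1-2\theta)r\}+o(R)\big\}.
\]
Together with \eqref{lower} this proves \eqref{return}. It also shows that with probability tending to $1$ the bridge visits $Q_{Z_n}$ and stays in $D=D_{(1+\delta/2)R}$, which gives the bound on the maximal displacement.

By \eqref{gap}, $Y(D)=Y$ and $Y(D\setminus Q_{Z_n})\geq Y+\e R$. Split the path at its first and last visits to $Q_{Z_n}$, and apply Corollary \ref{kernel} to the three parts. The paths whose outer parts last at least $\delta n$ steps in total have probability at most
\[
 \exp\{-Y-\e\delta R/2-(1-2\theta)R+o(R)\},
\]
which is negligible compared with \eqref{lower}.

Finally, condition on the two outer parts. The middle part is then a bridge of some length $k$ between two given sites of $Q_{Z_n}$. By \eqref{stay}, the paths available to it have total probability at least $e^{-kY/2n-CH^5}$. By Corollary \ref{kernel}, those that stay in $D$ and reach distance $H^6$ from $Z_n$ have probability at most $e^{-kY/2n-cH^6}$. This completes the proof.
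\end{proof}

The next lemma reduces both of our limit laws to the lower tail of $\bar Y_0$.

\begin{lem}\label{poisson}
Let $g$ be continuous, nondecreasing and not identically zero. Suppose that along a sequence of $n$ we have $a_n/H^5\to\infty$ and, for every $s\in\R$,
\[
 (a_n/H^5)^dP(\bar Y_0\leq y_n+sa_n)\to g(s),\qquad\cM(y_n+sa_n)\to\int g(s-\|x\|)\,dx<\infty.
\]
Let $(Z,S)$ be the point minimizing $s+\|x\|$ in a Poisson process of intensity $dx\,dg(s)$. Then, in law under $P$,
\[
 \Big(\frac{Z_n}{a_n},\frac{-\ln P_\w(X_{2n}=0)-y_n}{a_n}\Big)\Longrightarrow(Z,S+\|Z\|).
\]
\end{lem}

\begin{proof}
By independence and the first hypothesis, the points $(z/a_n,(\bar Y_z-y_n)/a_n)$ converge vaguely to the Poisson process. By Lemma \ref{count} and the second hypothesis, no intensity escapes to infinity within the sets $\{s+\|x\|\leq w\}$. Hence the minimizer and the minimum converge jointly. By Lemma \ref{margin} the minimizer is $Z_n/a_n$ with probability tending to $1$. By the first claim of Lemma \ref{count}, the probability that $\Xi_n$ and $\min_z(\bar Y_z+\|z\|)$ lie on different sides of $y_n+wa_n$ tends to $0$ for each $w$. Now use \eqref{return}.
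\end{proof}

\section{Case I: Dimension one}\label{onesection}

Let $d=1$ and $\rho_x=\w_x(-1)/\w_x(1)$. By symmetry we may assume $E_P\ln\rho_0<0$. Let $\k>0$ solve $E_P\rho_0^\k=1$.

\begin{thm}\label{dimone}
Let $d=1$, let Assumptions \ref{UE}--\ref{Nest} hold, and suppose that the law of $\ln\rho_0$ is non-lattice. There are constants $A_1,A_2>0$ such that, in law under $P$,
\[
 n^{-\frac\k{\k+1}}\big(Z_n,\,-\ln P_\w(X_{2n}=0)\big)\Longrightarrow(A_1VW,\,A_2W).
\]
Here $V$ and $W$ are independent, $V$ has density $\frac\k2(1-|v|)^{\k-1}$ on $(-1,1)$, and $W^{\k+1}$ is a standard exponential variable.
\end{thm}

\begin{rem}
By Theorem \ref{localization}, the maximal displacement divided by $n^{\k/(\k+1)}$ converges to $A_1|V|W$. Although the walk is transient to the right, the limit of the bridge is symmetric.
\end{rem}

Let $R_x=1+\rho_{x+1}+\rho_{x+1}\rho_{x+2}+\cdots$. This is the stationary solution of $R_x=1+\rho_{x+1}R_{x+1}$, and
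\[
 G(x,x)=(1+\rho_x)R_x=R_x+R_{x-1}-1.
\]
Kesten \cite{Ke73} proved that $s^\k P(R_0>s)$ has a positive finite limit. By \cite[Theorem 2.1]{BDMZ}, so does $m^{-1}s^\k P(R_1+\dots+R_m>s)$ when $m\to\infty$ and $\ln m\ll\ln s\ll m$. Hence there is $K>0$ such that for intervals $I$ of length $m$, in the same regime,
\begin{equation}\label{sumtail}
 P\Big(\sum_{x\in I}G(x,x)\geq s\Big)\sim K|I|s^{-\k}.
\end{equation}

\begin{lem}\label{onetail}
If $\ln s\asymp\ln n$, then $P(\Theta(Q_0)\geq s)\sim KH^5s^{-\k}$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{green} and \eqref{sumtail}. For the lower bound, let $I$ be the set of $x$ with $B(x,H^4)\subset Q_0$. Call $x\in I$ deep if $G(x,x)\geq s^{2/3}$. For $x<x'$ let $R_{x,x'}$ be the sum of the first $x'-x$ terms of $R_x$. It is independent of $G(x',x')$. By Kesten's theorem and \eqref{roundtrip}, outside an event of probability $o(s^{-\k})$ we have $\pi_{H^4}(x)\leq1/n$ for all $x\in I$, and $R_{x,x'}\leq s^{1/2}$ for all $x<x'$ in $I$ with $x'$ deep.

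For deep sites $x<x'$ we then have $P_\w^x(T_{x'}<\infty)=1$ and
\[
 P_\w^{x'}(T_x=\infty)=R_{x,x'}/R_x\leq Cs^{-1/6}.
\]
So a round trip from either site to the other has probability $1-o(1)$. By the bound on $\pi_{H^4}$, the same is true of a round trip inside $Q_0$, and $G_{Q_0}(x,x)\geq(1-1/n)G(x,x)$. Therefore $G_{Q_0}(x,y)\geq(1-o(1))G(y,y)$ for all deep $x,y$. The spectral radius of a nonnegative matrix is at least the smallest row sum of any principal submatrix. Hence
\[
 \Theta(Q_0)\geq(1-o(1))\Big(\sum_{x\in I}G(x,x)-H^5s^{2/3}\Big),
\]
and \eqref{sumtail} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimone}]
Take $a_n=n^{\k/(\k+1)}$ and $y_n=0$. Since $\Theta=1/\l+O(1)$, Lemma \ref{onetail} gives the first hypothesis of Lemma \ref{poisson} with $g(s)=K2^{-\k}s_+^\k$. The second follows by dominated convergence in \eqref{Mdef}, because $\bar Y_0\geq0$. In the variables $w=s+\|x\|$ and $v=\|1\|x/w$, the limiting intensity is a constant times $w^\k(1-|v|)^{\k-1}dv\,dw$ on $w>0$, $|v|<1$. The point with the smallest $w$ has the stated law.
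\end{proof}

\section{Case II: Dimension two or more}\label{ordersection}

Let $\alpha_2=4/3$, and let $\alpha_d=d$ for $d\geq3$.

\begin{thm}\label{order}
Let $d\geq2$ and let Assumptions \ref{UE}--\ref{Nest} hold. For every $\alpha\in(1,\alpha_d)$,
\[
 P_\w\Big(ne^{-(\ln n)^{1/\alpha}}\leq\max_{k\leq2n}|X_k|\leq ne^{-c(\ln n)^{1/d}}\ \Big|\ X_{2n}=0\Big)\to1
\]
in $P$-probability.
\end{thm}

For $d\geq2$, condition (T) implies a nonzero velocity, and it holds in every direction having positive scalar product with the velocity \cite{Sz01,Sz02}. So we may take $\ell=e_1$. It is known that
\begin{equation}\label{regtail}
 \P(\tau_1>s)\leq e^{-(\ln s)^\alpha}\qquad\text{for every $\alpha<\alpha_d$ and all large $s$.}
\end{equation}
This is due to Sznitman \cite{Sz02} for $d=2$, Peretz \cite{Pe} for $d=3$, and Berger \cite{Be} for $d\geq4$. If $G(0,0)\geq s$, then $P_\w(\tau_1>s/2)\geq1/2$. So \eqref{green} and \eqref{regtail} give, for $\alpha<\alpha_d$ and large $n$,
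\begin{equation}\label{traptail}
 P(\ln\Theta(Q_0)\geq t)\leq e^{-t^\alpha},\qquad t\geq H^{1/(2d)}.
\end{equation}

We will use the following inequality of Friedland and Karlin \cite{FK}. Let $A$ be an irreducible nonnegative matrix, and let $m$ be the product of its left and right Perron vectors, normalized to be a probability. Then for every positive vector $a$,
\begin{equation}\label{FKineq}
 \ln\spr(A\diag(a))\geq\ln\spr(A)+\sum_xm(x)\ln a(x).
\end{equation}
This is Jensen's inequality for the stationary Doob transform of $A$. For $A=P_D$ or $A=G_D$, the measure $m$ is the stationary law of \eqref{doob}.

Tail bounds alone do not prove Theorem \ref{order}. If the law of $\l(Q_0)$ had a very large atom, the bridge could settle for the nearest trap with that eigenvalue. The next lemma excludes this by showing that every trap can be improved at one site. Let $F(\l)=P(\l(Q_0)\leq\l)$.

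\begin{lem}\label{improve}
There is $C_1<\infty$ such that for large $n$ and $e^{-H}\leq\l\leq\l_*$,
\[
 F(\l-\l^{C_1})\geq cH^{-5d}F(\l).
\]
\end{lem}

\begin{proof}
Suppose that $\l/2\leq\l(Q_0)\leq\l$. Let $\phi$, $\hat P$ and $m$ be as in \eqref{doob} for $D=Q_0$, and extend $\phi$ by zero. Choose a box $B=B(x_0,r)\subset Q_0$ containing a maximizer of $m$, with $r\leq C\ln(1/\l)$ so large that the bound in \eqref{naive} is below $\l/4$. We claim that there is $x\in B$ with
\[
 \sum_ep(e)\phi(x+e)\geq e^{-\l/4}\phi(x)\qquad\text{for all }p\in\cP_{x-x_0}.
\]
Otherwise we could choose a violating $p$ at every site of $B$. The resulting environment would have $\l(B)\geq\l/4$, contrary to \eqref{naive}.

Replace $\w_x$ by any $p\in\cP_{x-x_0}$, keeping the old $\phi$ and $\l(Q_0)$ in \eqref{doob}. Row $x$ now sums to at least $e^{\l/4}$, and the other rows are unchanged. After normalization, row $x$ is at most $c_0^{-1}\hat P(x,\cdot)$. So the mean return time to $x$ grows by a factor at most $c_0^{-1}$, and the normalized chain has stationary mass at least $c_0m(x)$ at $x$. By \eqref{FKineq}, $\l(Q_0)$ decreases by at least $c_0m(x)\l/4$.

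By ellipticity, the values of $m$ at neighboring sites differ by a factor at most $c_0^{-2}$. Hence $m(x)\geq H^{-5d}e^{-Cr}$, and the decrease is at least $\l^{C_1}$ for a suitable $C_1\geq2$. Resampling $\w$ at a uniformly chosen site of $Q_0$ preserves $P$, and it makes such a replacement with probability at least $cH^{-5d}$. Thus $F(\l-\l^{C_1})\geq cH^{-5d}(F(\l)-F(\l/2))$. Since also $F(\l-\l^{C_1})\geq F(\l/2)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
By Theorem \ref{localization} it suffices to bound $\|Z_n\|$. The upper bound follows from Lemma \ref{margin} and \eqref{apriori}.

For the lower bound, fix $a>0$ and $\alpha'\in(\alpha,\alpha_d)$, and put $\l=y(a)/2n$. By \eqref{apriori} we have $\l\leq\l_*$, and by \eqref{Mdef} we have $a\leq Cn^dF(\l)$. So \eqref{traptail} gives $\ln(1/\l)\leq CH^{1/\alpha'}$. By \eqref{Mdef} and Lemma \ref{improve},
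\[
 a\geq cH^{-5d}(n\l^{C_1})^dF(\l-\l^{C_1})\geq cH^{-10d}(n\l^{C_1})^dF(\l).
\]
With $r=ne^{-(\ln n)^{1/\alpha}}$, a union bound now gives
\[
 P(\|Z_n\|\leq Cr,\ \Xi_n\leq y(a))\leq Cr^dF(\l)\leq Ca\Big(\frac{rH^{10}}{n\l^{C_1}}\Big)^d\to0.
\]
Let $a\to\infty$ and use Lemma \ref{margin}.
\end{proof}

\section{Case III: Smooth environments in dimension three or more}\label{lawsection}

In this section we add a regularity condition.

\begin{asm}\label{smooth}
The law $\mu$ has a density proportional to $e^{-U}$ on an open subset $O$ of the simplex of probability vectors. The function $U\geq1$ is $C^2$ on $O$, tends to infinity at $\partial O$, and satisfies $|\nabla U|+|\nabla^2U|\leq CU^{5/4}$.
\end{asm}

For example, $O$ can be a ball of radius $r$ around the uniform vector $p_0$, and $U(p)$ can be $(r^2-|p-p_0|_2^2)^{-8}$ plus any nonnegative smooth function on the simplex. Such a law is nestling. It satisfies Kalikow's condition, and hence (T), if enough of its mass lies near a vector with nonzero drift.

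\begin{thm}\label{limitlaw}
Let $d\geq3$ and let Assumptions \ref{UE}--\ref{smooth} hold. There are deterministic numbers $a_n>0$ and $y_n$, and a set $\mathcal N\subset\N$ with $\sum_{n\in\mathcal N,\,n\leq N}1/n\sim\ln N$, such that as $n\to\infty$ in $\mathcal N$,
\[
 \Big(\frac{Z_n}{a_n},\frac{-\ln P_\w(X_{2n}=0)-y_n}{a_n}\Big)\Longrightarrow(Z,W)
\]
in law under $P$. Here $Z$ and $W$ are independent, $Z$ has density proportional to $e^{-\|x\|}$ on $\R^d$, and $e^W$ is a standard exponential variable.
\end{thm}

\begin{rem}
By Theorem \ref{localization}, $\max_{k\leq2n}\|X_k\|/a_n$ converges along $\mathcal N$ to the Gamma$(d,1)$ law, which does not depend on $\mu$. By Theorem \ref{order}, $a_n=n\exp\{-(\ln n)^{1/d+o(1)}\}$.
\end{rem}

Write $Q=Q_0$ and $N(t)=P(\ln\Theta(Q)\geq t)$. The main step is the following almost log-convexity of $N$.

\begin{prop}\label{convex}
Let $s=H^{-10}$ and $K=H^{1.26}$. There is $C_2<\infty$ such that for large $H$, whenever $t\geq H^{1/(2d)}$ and $N(t)\geq e^{-5dH}$,
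\[
 N(t)\leq e^{Ks^2}N(t+s)^{(1-C_2s)/2}\,N(t-s)^{(1+C_2s)/2}.
\]
\end{prop}

To prove it we will deform the environment on a random set $S$ of about $H$ sites, which carries a positive fraction of the time spent in the trap. We first define the coordinates, the set $S$ and the deformation.

For $x\in Q$ and each of its $2d$ neighbors $y$, put
\[
 \psi(x)=\sum_{z\in Q}G_Q(z,x),\qquad f(x,y)=\psi(x)\w_x(y-x).
\]
Then $G_Q(x,x)\leq\psi(x)\leq|Q|G_Q(x,x)$, and $\psi(y)\geq c_0\psi(x)$ for neighbors in $Q$. The map $\w\mapsto f$ is a bijection from the environments on $Q$ with positive entries onto the positive solutions of
\begin{equation}\label{div}
 \sum_yf(x,y)-\sum_{y\in Q}f(y,x)=1,\qquad x\in Q.
\end{equation}
Its inverse normalizes the rows of $f$. Let $df$ be Lebesgue measure on the affine space \eqref{div}, and let $\cL=\diag(\psi)(I-P_Q)$. As in \cite{Sa},
\begin{equation}\label{jacobian}
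 \prod_{x\in Q}d\w_x=\mathrm{const}\cdot\det\cL\ \prod_{x\in Q}\psi(x)^{-2d}\,df.
\end{equation}
To check this, regard $\psi$ as a free variable. The map $(\w,\psi)\mapsto f$ has Jacobian proportional to $\prod_x\psi(x)^{2d-1}$. The left side of \eqref{div} is $\psi(I-P_Q)$, so imposing \eqref{div} contributes the factor $\det(I-P_Q)^{-1}$.

Next let $k=\lceil H^{1/(1000d)}\rceil$ and $b(x)=E_\w^x[(X_k-x)\cdot e_1]$. By \eqref{regtail} the regeneration times have all moments. So there is $v>0$ for which $\P(X_k\cdot e_1\leq5vk)$ decays faster than any power of $k$. By Markov's inequality,
\begin{equation}\label{slow}
 P(b(0)\leq3vk)=O(H^{-q})\qquad\text{for every }q.
\end{equation}
Let $\varsigma(r)=(1+e^{-r})^{-1}$. Given $\w$, toss two independent coins at each $x\in Q$, with success probabilities
\[
 \varsigma(2vk-b(x))\qquad\text{and}\qquad\varsigma(\ln\psi(x)-t/2).
\]
Let $S$ be the set of sites where both coins succeed. We use coins rather than thresholds so that the selection depends smoothly on $\w$. Let $\mathcal E$ be the set of undirected edges inside $Q$ that meet $S$, and let $\bar S$ be the set of their endpoints.

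Let $\cG$ be the event that $\ln\Theta(Q)\geq t$ and the following two conditions hold:
\begin{enumerate}
\item[(G1)] $\{b\leq vk,\ \psi\geq e^{3t/4}\}\subset S\subset\{b\leq3vk,\ \psi\geq e^{t/4}\}$;
\item[(G2)] $|S|\leq Hk^{d+1}$ and $\sum_{x\in\bar S}U(\w_x)\leq Hk^{d+2}$.
\end{enumerate}

Finally, freeze the coins and the environment outside $Q$. For $\eta\in\R$ define
\[
 f_\eta(x,y)=f(x,y)+(e^\eta-1)\bar f(x,y)\mathbf 1\{\{x,y\}\in\mathcal E\},\qquad\bar f(x,y)=\frac{f(x,y)+f(y,x)}2.
\]
This is a one-parameter group of linear maps. It preserves \eqref{div} and multiplies $df$ by $e^{\eta|\mathcal E|}$. Quantities computed from $f_\eta$ carry a subscript $\eta$. Let $\mathsf p(f)$ be the joint density of $f$ and the frozen coins, given the environment outside $Q$. In the next three lemmas, $t$ is as in Proposition \ref{convex} and $H$ is large.

\begin{lem}\label{goodprob}
The event $\cG$ has probability at least $(1-H^{-30})N(t)$.
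\end{lem}

\begin{proof}
Given $\w$, condition (G1) fails with probability at most $2|Q|(e^{-vk}+e^{-t/4})$. The variables $b(x)$ are independent within each residue class modulo $2k$. If more than $Hk^{d+1}$ sites of $Q$ have $b\leq3vk$, then some class contains $H$ of them. By \eqref{slow} this has probability at most
\[
 (2k)^d\big(|Q|\,P(b(0)\leq3vk)\big)^H\leq e^{-6dH}.
\]
Let $j=(2d+1)Hk^{d+1}$. Since $E_Pe^{U(\w_0)/2}<\infty$, the probability that $U$ sums to more than $Hk^{d+2}$ over some $j$ sites of $Q$ is at most $(C|Q|)^je^{-Hk^{d+2}/2}\leq e^{-6dH}$. Now use $N(t)\geq e^{-5dH}$.
\end{proof}

\begin{lem}\label{density}
On $\cG$, the function $\eta\mapsto\ln\mathsf p(f_\eta)$ is finite on $|\eta|\leq H^{-9}$, and its second derivative there is at least $-H^{1.255}$.
\end{lem}

\begin{proof}
By ellipticity, $\ln f_\eta(x,y)$ and $\ln\psi_\eta(x)$ have bounded first and second derivatives. They are constant unless $x\in\bar S$. We go through the factors of $\mathsf p$.

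By the matrix-tree theorem, $\det\cL_\eta$ is a sum of products of distinct entries of $f_\eta$. The logarithm of each product has second derivative at least $-C|S|$. Sums of log-convex functions are log-convex, so the same bound holds for $\ln\det\cL_\eta$. The product of the $\psi_\eta(x)^{-2d}$ in \eqref{jacobian} also contributes at least $-C|S|$.

By Assumption \ref{smooth} and (G2), each $U(\w_x)$ at most doubles for $|\eta|\leq H^{-9}$. In particular $\w_x$ stays in $O$. The factors $e^{-U}$ contribute at least
\[
 -C\sum_{x\in\bar S}U(\w_x)^{5/4}\geq-C(Hk^{d+2})^{5/4}.
\]

Writing $b_\eta(x)$ as a sum over paths of length $k$ gives $|b_\eta'(x)|\leq Ck^2$ and $|b_\eta''(x)|\leq Ck^3$. The first two derivatives of $\ln\varsigma$ and $\ln(1-\varsigma)$ are bounded. At most $C|S|k^d$ coins are affected, so the coins contribute at least $-C|S|k^{d+4}$. Adding these bounds proves the lemma.
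\end{proof}

\begin{lem}\label{timechange}
On $\cG$ there are an increasing function $g$ and a number $\beta\in[c,C]$ such that
\[
 \ln\Theta_\eta(Q)\geq t+g(\eta)-H^{-30}\quad\text{for all }\eta\geq-H^{-9},
\]
and $g(\eta)\geq\beta\eta-C\eta^2$ for $|\eta|\leq H^{-9}$.
\end{lem}

\begin{proof}
We first show that $\Gamma_\eta=\cL_\eta^{-1}$ hardly depends on $\eta$. Fix $\eta\geq-H^{-9}$ and omit it from the notation for the moment. Let $h(x,y)$ be the probability of hitting $y$ from $x$ before leaving $Q$. Then
\[
 \Gamma(x,y)=\frac{G_Q(x,y)}{\psi(y)}=\frac{h(x,y)}{\sum_zh(z,y)}.
\]
The derivative of $\cL$ in $\eta$ is the symmetric Laplacian with conductances $\bar f$ on $\mathcal E$. Hence
\begin{equation}\label{derivative}
 \partial_\eta\Gamma(x,z)=-\sum_{\{y,y'\}\in\mathcal E}\bar f(y,y')\,[\Gamma(x,y)-\Gamma(x,y')]\,[\Gamma(y,z)-\Gamma(y',z)].
\end{equation}

Let $\{y,y'\}\in\mathcal E$. Both transition probabilities along this edge are bounded below, uniformly in $\eta\geq-H^{-9}$. So $G_Q(y,y)$ and $G_Q(y',y')$ are comparable. By (G1),
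\[
 G_Q(y,y)\geq\psi(y)/|Q|\geq ce^{\eta+t/4}/|Q|.
\]
The probability of no return to $y$ is $1/G_Q(y,y)$. Therefore $h(y,y')$ and $h(y',y)$ are both at least $1-C/G_Q(y,y)$. Since $h(x,z)\geq h(x,y)h(y,z)$ for any three sites, it follows that
\[
 |\Gamma(x,y)-\Gamma(x,y')|\leq\frac{C\,\Gamma(x,y)}{G_Q(y,y)},\qquad|\Gamma(y,z)-\Gamma(y',z)|\leq\frac{C\,\Gamma(y,z)}{G_Q(y,y)}.
\]
As $\bar f(y,y')\leq C\psi(y)$, each term of \eqref{derivative} is at most
\[
 \frac{C\,h(x,y)\Gamma(y,z)}{G_Q(y,y)}\leq\frac{C\,\Gamma(x,z)}{G_Q(y,y)}
\]
in absolute value. Integrating in $\eta$, we get
\[
 |\ln\Gamma_\eta(x,z)-\ln\Gamma_0(x,z)|\leq C|Q|^2e^{-t/4}\leq H^{-30}.
\]

From now on, quantities without a subscript refer to $\eta=0$. The Green function of $f_\eta$ is $\Gamma_\eta\diag(\psi_\eta)$. Up to a factor $e^{\pm H^{-30}}$ in each entry it equals $G_Q\diag(\psi_\eta/\psi)$, so the deformation is a time change. Here $\psi_\eta/\psi=1+(e^\eta-1)a$, where $0\leq a\leq C$ on $Q$ and $a\geq c$ on $S$. By \eqref{FKineq} the lemma holds with
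\[
 g(\eta)=\sum_xm(x)\ln\big(1+(e^\eta-1)a(x)\big),\qquad\beta=\sum_xm(x)a(x),
\]
provided that $m(S)\geq c$.

To prove this, write $\l=\l(Q)$ and note that $\l\leq2e^{-t}$. Over $k$ steps, the stationary chain \eqref{doob} has density $e^{k\l}\phi(X_k)/\phi(X_0)$, on paths that stay in $Q$, with respect to the walk started from $m$. Its relative entropy is therefore $k\l$. Its mean displacement is zero, so Pinsker's inequality gives
\[
 \Big|\sum_xm(x)b(x)\Big|\leq2k\sqrt{k\l}=o(k).
\]
Since $b\geq-k$, we obtain $m(b\leq vk)\geq c$. Moreover, by stationarity and the strong Markov property,
\[
 m(x)\Theta(Q)=\sum_ym(y)\sum_je^{-j\l}\hat P^j(y,x)\leq\sum_je^{-j\l}\hat P^j(x,x)=G_Q(x,x)\leq\psi(x).
\]
Thus $m(\psi<e^{3t/4})\leq|Q|e^{-t/4}=o(1)$. Now (G1) gives $m(S)\geq c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Freeze the coins and the environment outside $Q$. On $\cG$ the set $\mathcal E$ is nonempty. The space of flows then splits into orbits of the deformation. On each orbit the measure has density proportional to $w(\eta)=\mathsf p(f_\eta)e^{\eta|\mathcal E|}$.

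Consider an orbit on which the set $A$ of parameters where $\cG$ holds is nonempty. By (G1), $A$ is bounded below. So we can choose the origin of the orbit such that $0\in A\subset[-s^2,\infty)$. Apply Lemma \ref{timechange} at this origin, and put
\[
 h_\pm=(1\pm C_2s)s/\beta,\qquad\theta_\pm=(1\mp C_2s)/2.
\]
If $C_2$ is large enough, every $\eta\in A$ satisfies
\[
 \ln\Theta_{\eta\pm h_\pm}(Q)\geq t+g(\pm h_\pm-s^2)-H^{-30}\geq t\pm s.
\]
Since $\theta_+h_+=\theta_-h_-$, Lemma \ref{density}, applied at $\eta\in A$, gives
\[
 w(\eta)\leq e^{CH^{1.255}s^2}\,w(\eta+h_+)^{\theta_+}\,w(\eta-h_-)^{\theta_-}.
\]
By H\"older's inequality,
\[
 \int_Aw\leq e^{CH^{1.255}s^2}\Big(\int_{\{\ln\Theta\geq t+s\}}w\Big)^{\theta_+}\Big(\int_{\{\ln\Theta\geq t-s\}}w\Big)^{\theta_-}.
\]
The exponents $\theta_\pm$ do not depend on the orbit. Integrate over the orbits and the frozen variables, use H\"older's inequality again, and apply Lemma \ref{goodprob}.
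\end{proof}

\begin{proof}[Proof of Theorem \ref{limitlaw}]
Fix a large $H$ and let $\Phi=-\ln N$. We show in turn that $\Phi$ is locally linear at most heights, that these heights correspond to most $n$, and that Lemma \ref{poisson} applies for such $n$.

\emph{Local linearity.} By \eqref{naive}, $\Phi(3H^{1/(2d)})\leq C\sqrt H$. So we can choose a grid $t_i=t_0+is$, with $H^{1/(2d)}\leq t_0\leq2H^{1/(2d)}$, whose slopes $u_i=(\Phi(t_{i+1})-\Phi(t_i))/s$ satisfy $u_0\leq H$. We only consider indices with $\Phi(t_i)\leq5dH$. For these, \eqref{traptail} gives $t_i\leq H^{0.34}$. This is where $d\geq3$ is used. Proposition \ref{convex} yields
\begin{equation}\label{slopes}
 u_i\leq(1+3C_2s)u_{i-1}+3Ks.
\end{equation}
Summing, and using $\sum_{j<i}su_j\leq5dH$, we get $u_i\leq H^2$. Hence $\Phi$ is within $H^{-8}$ of its piecewise linear interpolation $\bar\Phi$.

Let $u(t)$ be the slope of $\bar\Phi$. Put $u_*=H^{0.65}$ and $q(t)=\ln\max\{u(t),u_*\}$. By \eqref{slopes}, the total increase of $q$ is at most $CH^{0.34}K/u_*=CH^{0.95}$. Since $0\leq q\leq2\ln H$, its total variation obeys the same bound. So the image $\nu$ of the measure $|dq|+u_*dt$ under $\bar\Phi$ has mass at most $CH^{0.99}$.

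Let $\e_H=H^{-0.005}$. Call $M\in[2H,3dH]$ \emph{regular} if it is not one of the values $\Phi(t_i)$ and
\[
 \nu([M-j,M+j])\leq\e_Hj\qquad\text{for all }j>0.
\]
By the Hardy--Littlewood maximal inequality, the other values of $M$ have Lebesgue measure $o(H)$.

Let $t(M)$ be the smallest solution of $\bar\Phi(t)=M$. Suppose that $M$ is regular, and write $u=u(t(M))$. Letting $j\to0$ shows that $u\geq u_*/\e_H$. Between the heights $M-j$ and $M+j$ the function $q$ varies by at most $\e_Hj$. Therefore, uniformly in regular $M$,
\begin{align}
 t(M+j)-t(M)&=(1+o(1))\,j/u&&\text{for bounded }j\in\R,\label{linear}\\
 t(M+j)-t(M)&\leq je^{\e_Hj}/u&&\text{for }0\leq j\leq H.\label{far}
\end{align}
To check \eqref{far}, suppose first that $e^{\e_Hj}<u/u_*$. Then all slopes in question are at least $ue^{-\e_Hj}$. In the opposite case, the left side is at most $\e_Hj/u_*\leq je^{\e_Hj}/u$.

\emph{The set $\mathcal N$.} Define
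\[
 \chi(M)=M/d+t(M)+q(t(M))+\ln(H^5/2).
\]
An integer $n$ with $H(n)=H$ belongs to $\mathcal N$ if $|\ln n-\chi(M)|\leq1$ for some regular $M$. Divide $[2H,3dH]$ into closed unit intervals $J$. Let $I_J$ be the interval between the values of $\chi$ at the endpoints of $J$. The oscillation of $\chi$ on $J$ is at most $1/d+\nu(J)$. Since $\chi(M)=M/d+o(H)$, the $I_J$ cover $[H,2H]$.

If $J$ contains a regular $M$, then all of $I_J$ is within distance $1$ of $\chi(M)$. There are $o(H)$ other intervals $I_J$, and their total length is $o(H)$. So the sum of $1/n$ over the integers $n\notin\mathcal N$ with $H(n)=H$ is $o(H)$. Thus $\mathcal N$ has logarithmic density one.

\emph{The limit.} For $n\in\mathcal N$ choose $M$ as above, and set
\[
 a_n=2ne^{-t(M)}/u,\qquad y_n'=-2n\ln(1-e^{-t(M)}).
\]
By the definition of $\chi$, $(a_n/H^5)^d=c_ne^M$ with $|\ln c_n|\leq d$. Recall that $\bar Y_0=-2n\ln(1-1/\Theta(Q))$. So \eqref{linear} gives, locally uniformly in $r\in\R$,
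\[
 (a_n/H^5)^d\,P(\bar Y_0\leq y_n'+ra_n)=(1+o(1))\,c_ne^r.
\]
Condition on $\bar Y_0\leq y_n'$. By \eqref{far}, for $1\leq j\leq H$ the variable $(y_n'-\bar Y_0)/a_n$ exceeds $2je^{\e_Hj}$ with probability at most $Ce^{-j}$. It never exceeds $2u\leq2H^2$. Its $d$-th power is therefore uniformly integrable, and we may pass to the limit in \eqref{Mdef}.

Let $\Lambda=\int e^{-\|x\|}dx$ and $y_n=y_n'-a_n\ln(c_n\Lambda)$. We have verified both hypotheses of Lemma \ref{poisson} with $g(r)=e^r/\Lambda$. In the variables $x$ and $w=r+\|x\|$, the limiting intensity is the product measure $\Lambda^{-1}e^{-\|x\|}dx\,e^wdw$. This proves the theorem.
\end{proof}

\section{Further Refinements}\label{opensection}

The proof of Theorem \ref{limitlaw} needs the squared slope of $\Phi$ to exceed the curvature produced by deforming about $H$ sites. The slope should be of order $H^{1-1/d}$, so $d=2$ is the borderline case for this argument. We expect that neither the restriction on the dimension nor Assumption \ref{smooth} is essential.

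\begin{con}
The conclusion of Theorem \ref{limitlaw} holds for every $d\geq2$ under Assumptions \ref{UE}--\ref{Nest} alone.
\end{con}

We do not know whether the exceptional set of $n$ can be removed. If the optimal trap has flat faces, it may grow one layer at a time, and the slope of $\Phi$ could then jump whenever a layer is completed.

\end{document}
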